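\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On sets of directions determined by subsets of $\R^d$ of critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $E\subset\R^d$, $d\ge2$, let $\mathcal D(E)\subset S^{d-1}$ consist of the directions of the segments joining two points of $E$. Iosevich, Mourgoglou and Senger showed that $\mathcal D(E)$ has positive surface measure when $E$ has Hausdorff dimension greater than $d-1$. The energy method extends this to sets of positive Hausdorff measure for the gauge $r^{d-1}(\log\frac1r)^{-a}$ with $a>1$. We prove that $a>\frac12$ is enough, and that the natural measure on $\mathcal D(E)$ is absolutely continuous in this range. The result applies to sets of vanishing $(d-1)$-capacity, including planar sets almost all of whose projections have length zero. We also show that the threshold $d-1$ can be lowered for Ahlfors regular sets which avoid hyperplanes at every scale. The paper ends with a consequence for finite point sets.
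\end{abstract}

\maketitle

\section{Introduction}

Many questions in geometric combinatorics ask how many configurations of a given kind a large set must contain. For directions the answer is known in low dimensions. Ungar \cite{U82} proved that $N$ non-collinear points in the plane span at least $N-1$ directions, and Pach, Pinchasi and Sharir \cite{PPS07} solved the problem in $\R^3$.

In the continuous versions of these questions, cardinality gives way to Hausdorff dimension and Lebesgue measure. The model case is Falconer's distance problem, a solution of which was recently announced in \cite{OAI26}. The present paper concerns the analogous problem for directions.

\begin{definition}
For $E\subset\R^d$, $d\ge2$, put
$$\mathcal D(E)=\left\{\frac{x-y}{|x-y|}:x,y\in E,\ x\ne y\right\}.$$
The \emph{direction measure} $\nu$ of a finite non-atomic measure $\mu$ is the image of $\mu\times\mu$ under $(x,y)\mapsto(x-y)/|x-y|$. Surface measure on $S^{d-1}$ is denoted by $\sigma$.
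\end{definition}

Iosevich, Mourgoglou and Senger \cite{IMS12} proved that $\sigma(\mathcal D(E))>0$ if $\dim_HE>d-1$; see also \cite[Theorem 10.11]{M95}. Orponen \cite{O19} obtained sharp pinned versions under the same hypothesis. Less is known in dimension exactly $d-1$. If such a set is not contained in a hyperplane, then $\mathcal D(E)$ has full Hausdorff dimension, by Orponen, Shmerkin and Wang \cite{OSW24} for $d=2$ and Ren \cite{Re23} in general. This gives no information about its measure. Positive measure is known for rectifiable sets, by Orponen and Sahlsten \cite{OS11}. For general sets, the best criterion known to us is the classical one, that $E$ carry a measure of finite $(d-1)$-energy. In terms of the gauges
$$\varphi_a(r)=r^{d-1}\left(\log\tfrac1r\right)^{-a},$$
it applies when $\mathcal H^{\varphi_a}(E)>0$ for some $a>1$. Our first theorem goes past this criterion.

\begin{theorem}\label{main}
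Let $d\ge2$ and $a>\frac12$. Let $\mu$ be a compactly supported finite Borel measure on $\R^d$ such that
\begin{equation}\label{frost}
\mu(B(x,r))\le C\varphi_a(r),\qquad x\in\R^d,\quad 0<r\le\tfrac12.
\end{equation}
Then the direction measure of $\mu$ is absolutely continuous with respect to $\sigma$. In particular, every Borel set $E\subset\R^d$ with $\mathcal H^{\varphi_a}(E)>0$ satisfies
\begin{equation}\label{positive}
\sigma(\mathcal D(E))>0.
\end{equation}
\end{theorem}

The second assertion follows from the first by Frostman's lemma for gauge functions \cite[Section II]{C67}. It includes every Borel set of dimension greater than $d-1$. Under a regularity assumption we can go below dimension $d-1$. We write $W^{(r)}$ for the $r$-neighborhood of a set $W$.

\begin{theorem}\label{regular}
Given $d\ge2$, $C_0\ge1$ and $\alpha>0$, there is $\epsilon>0$ with the following property. Let $s>d-1-\epsilon$, and let $\mu$ be a measure whose support $E\subset\R^d$ is compact and is not a point. Suppose that
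\begin{equation}\label{reg}
C_0^{-1}r^s\le\mu(B(x,r))\le C_0r^s,\qquad \mu(B(x,r)\cap W^{(\rho r)})\le C_0\rho^\alpha r^s
\end{equation}
for all $x\in E$, $0<r\le\operatorname{diam}E$, $0<\rho\le1$ and all hyperplanes $W$. Then the direction measure of $\mu$ is absolutely continuous, and \eqref{positive} holds.
\end{theorem}

\begin{remark}
For projections the exponent $a=1$ is a true barrier. Peres and Solomyak \cite{PS05} showed that for $0<a\le1$ there are compact sets $E\subset\R^2$ with $\mathcal H^{\varphi_a}(E)>0$ almost all of whose orthogonal projections have length zero. Theorem \ref{main} applies to these sets when $a>\frac12$.
\end{remark}

\begin{remark}
Theorem \ref{regular} applies to the four-corner Cantor set of dimension one. It is stated in \cite{IMS12} that this set has a null direction set, but the theorem of Simon and Solomyak \cite{SiSo06} quoted there concerns directions from one fixed point. For four-corner sets, positivity can also be obtained from the product structure; see \cite{PSS00} and \cite{L26}.
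\end{remark}

\begin{remark}
The energy method bounds the part of $\nu$ at frequency $2^j$ by $j^{-a}$ in $L^1$. We show that this can be close to the truth only where $\mu$ has additive structure, and that a set with additive structure is critical at few scales.

Several ingredients have precedents. Heavy tubes are discarded as in \cite{GIOW20}, and are counted by a version of the high-low argument of \cite{GSW19}. The combination of linearization with Fourier decay outside a small set of frequencies goes back to Kaufman \cite{K84}; see also \cite{MS18} and \cite{BKS24}. Additive energy of regular sets was studied in \cite{DZ16}, and the link between projections and energies restricted to cones in \cite{CT20}. The division of scales into flat and full ones, and the use of multiscale entropy, are modeled on Hochman's inverse theorem \cite{H15}.

We also use Raghavan's recent bound in Freiman's theorem \cite{Ra25}. With the earlier bound of Sanders and Konyagin \cite{Sa13} in its place, the same proof gives Theorem \ref{main} for $a>\frac34$.
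\end{remark}

\subsection{Sharpness of the main results}

A hyperplane shows that Theorem \ref{main} is false for $a=0$. We do not know what happens for $0<a\le\frac12$.

In Theorem \ref{regular}, $\epsilon$ must depend on the constants. Fix $0<s<d-1$, let $b=q^{d/s}$, and let $E$ consist of the sums $\sum_{k\ge1}b^{-k}e_k$ with $e_k\in\{0,\dots,q-1\}^d$. Its natural measure satisfies \eqref{reg} with constants depending on $q$. The set $E-E$ has dimension at most $d\log(2q)/\log b$, which is less than $d-1$ for large $q$. Hence $\sigma(\mathcal D(E))=0$.

We expect the following statement, which our method does not reach.

\begin{conjecture}
If a Borel set $E\subset\R^d$ has $\mathcal H^{d-1}(E)>0$ and is not contained in a hyperplane, then \eqref{positive} holds.
\end{conjecture}

\subsection{Structure of the paper}
Section \ref{mainsection} contains the proof of Theorem \ref{main}. Theorem \ref{regular} is derived from one of its lemmas in Section \ref{regsection}. Finite sets are treated in Section \ref{discrete}.

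\section{Proof of Theorem \ref{main}}\label{mainsection}

We may assume that $\frac12<a<1$. Put $n=d-1$. Implicit constants may depend on $d$, $a$, the constant in \eqref{frost} and the diameter of the support. The total mass of a measure $g$ is written $|g|$. The dyadic cubes of side $2^{-j}$ form the family $\mathcal Q_j$ and are said to have generation $j$.

\subsection{Slopes}\label{slopes}

The measure $\mu$ has no atoms. The complement of the diagonal is covered by countably many products of two balls whose radii are one hundredth of the distance between their centers, and it suffices to treat one such product. After a similarity we may therefore assume that $\mu=\mu_1+\mu_2$, with $\mu_1$ supported in $B(0,\frac1{100})$ and $\mu_2$ in $B(e_d,\frac1{100})$. Put $\Gamma=\mu_1\times\mu_2$. Below, $g_1$ and $g_2$ always denote measures with $0\le g_i\le\mu_i$.

Write $x=(x',x_d)$, and for $\theta\in\R^n$ put $\pi_\theta x=x'-x_d\theta$. A pair $(x,y)\in\supp\Gamma$ has a slope and spans a line, which we record as
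$$\theta(x,y)=\frac{x'-y'}{x_d-y_d},\qquad \ell(x,y)=\big(\theta(x,y),\pi_{\theta(x,y)}x\big)\in\R^{2n}.$$
Here $|\theta(x,y)|<\frac12$ and $|x_d-y_d|\approx1$. We must show that the image of $\Gamma$ under the slope map is absolutely continuous. If $w$ is a function on $\R^{2n}$, then $w\cdot(g_1\times g_2)$ denotes the measure with density $w(\ell(x,y))$.

Let $\psi$ be a radial Schwartz function on $\R^n$ such that $\widehat\psi$ is radially non-increasing, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $\psi_j(t)=2^{jn}\psi(2^jt)$ and $k_j=\psi_j-\psi_{j-1}$. For $0\le\Gamma'\le\Gamma$ define
$$X_j[\Gamma'](\theta)=\int\psi_j(\pi_\theta x-\pi_\theta y)\,d\Gamma'(x,y),\qquad Y_j[\Gamma']=X_j[\Gamma']-X_{j-1}[\Gamma'].$$
Let $\|\cdot\|$ be the norm of $L^1(\{|\theta|\le1\})$. Since $\pi_\theta x-\pi_\theta y=(x_d-y_d)(\theta(x,y)-\theta)$, we have
\begin{equation}\label{trivial}
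\|X_j[\Gamma']\|+\|Y_j[\Gamma']\|\lesssim|\Gamma'|,
\end{equation}
and $X_j[\Gamma]$ converges weakly to the image of $|x_d-y_d|^{-n}\Gamma$ under the slope map. It is therefore enough to find a subsequence of $X_j[\Gamma]$ which converges in $\|\cdot\|$.

Let $\mathbb A_j=\{2^{j-2}\le|\xi|\le2^{j+2}\}\subset\R^n$. Note that $\widehat{\pi_\theta g}(\xi)=\widehat g(\xi,-\theta\cdot\xi)$. Integrating first in $\theta$, we see that for $F\ge0$
\begin{equation}\label{polar}
\int_{|\theta|\lesssim1}\int_{\mathbb A_j}F(\xi,-\theta\cdot\xi)\,d\xi\,d\theta\lesssim2^{-j}\int_{|\zeta|\lesssim2^j}F(\zeta)\,d\zeta.
\end{equation}
By Plancherel's theorem, for every ball $U\subset\R^d$ of radius $O(2^j)$,
\begin{equation}\label{planch}
\int_U|\widehat g|^2\lesssim2^{jd}\sum_{Q\in\mathcal Q_j}g(Q)^2.
\end{equation}
Hence, for $0\le g\le\mu$, the quantity $e_j(g,\theta)=\int_{\mathbb A_j}|\widehat{\pi_\theta g}|^2$ satisfies
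\begin{equation}\label{energy}
\int_{|\theta|\lesssim1}e_j(g,\theta)\,d\theta\lesssim2^{jn}\sum_{Q\in\mathcal Q_j}g(Q)^2\lesssim j^{-a}|g|.
\end{equation}

\begin{lemma}\label{cs}
If $w:\R^{2n}\to[0,1]$ has Lipschitz constant $O(2^{j/3})$, then
$$\|Y_j[w\cdot(g_1\times g_2)]\|\lesssim\int_{|\theta|\le1}\Big(\sup_tw(\theta,t)\Big)e_j(g_1,\theta)^{\frac12}e_j(g_2,\theta)^{\frac12}\,d\theta+2^{-j/3}.$$
\end{lemma}

\begin{proof}
Put $\tilde k_j=\psi_{j+1}-\psi_{j-2}$. Its Fourier transform is supported in $\mathbb A_j$ and equals $1$ on the support of $\widehat{k_j}$, so
$$k_j(\pi_\theta x-\pi_\theta y)=\int k_j(t-\pi_\theta x)\,\tilde k_j(t-\pi_\theta y)\,dt.$$
We have $|\ell(x,y)-(\theta,t)|\lesssim|t-\pi_\theta x|+|t-\pi_\theta y|$, and the map $(\theta,t)\mapsto(t-\pi_\theta x,t-\pi_\theta y)$ has Jacobian comparable to $1$. Replacing $w(\ell(x,y))$ by $w(\theta,t)$ therefore costs $O(2^{-2j/3})$ in norm. What remains is $\int w(\theta,t)(k_j*\pi_\theta g_1)(t)(\tilde k_j*\pi_\theta g_2)(t)\,dt$. Apply Cauchy--Schwarz and Plancherel.
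\end{proof}

With $w=1$ we obtain $\|Y_j[\Gamma]\|\lesssim j^{-a}$, which is the classical argument for $a>1$.

\subsection{Heavy tubes}

Let $P_i(t)\approx2^{in}(1+2^i|t|)^{-n-1}$ be the Poisson kernel, with $\widehat{P_i}(\xi)=\exp(-2\pi2^{-i}|\xi|)$. Put $Z_i(\theta,t)=1+(P_i*\pi_\theta\mu)(t)$. Then
\begin{equation}\label{harnack}
|\nabla\log Z_i|\lesssim2^i,\qquad Z_{i+1}\lesssim Z_i,\qquad \mu\{z:|\pi_\theta z-t|\lesssim2^{-i}\}\lesssim2^{-in}Z_i(\theta,t).
\end{equation}
Fix a Lipschitz function $\omega:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The weight
$$w_{L,h}=\omega(2^{-h}Z_L)$$
has Lipschitz constant $O(2^L)$. If $0\le w\le w_{L,h}$, $x\in\supp\mu_1$ and $\Omega\subset\R^n$ is a Borel set, then
\begin{equation}\label{thin}
\int1_\Omega(\theta(x,y))\,w(\ell(x,y))\,d\mu_2(y)\lesssim2^h|\Omega^{(2^{-L})}|.
\end{equation}
Indeed, if a cube of slopes of side $2^{-L}$ contains some $\theta(x,y)$ with $w(\ell(x,y))>0$, then by \eqref{harnack} all the points $y$ with slope in that cube have total mass $O(2^{h-Ln})$. The same bound holds with the roles of $x$ and $y$ reversed.

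\begin{lemma}\label{tubes}
For $L\ge2$ and $h\ge1$ we have $|(1-w_{L,h})\cdot\Gamma|\lesssim h^{-1}L^{1-a}\log L$.
\end{lemma}

\begin{proof}
By Markov's inequality it suffices to show that $\int\log Z_L(\ell(x,y))\,d\Gamma\lesssim L^{1-a}\log L$. Bisect $[0,L]$ repeatedly, as evenly as possible, into intervals with integer endpoints, until the intervals have length one. There are $O(\log L)$ rounds. Call one of these intervals $[i,i']$ \emph{steep} for $(x,y)$ if $Z_{i'}>C_1Z_i$ at $\ell(x,y)$. Here $C_1$ is a large constant, so no interval of length one is steep.

By induction on the length, $\log(Z_{i'}/Z_i)\le(1+2p)\log C_1$, where $p$ is the number of steep intervals contained in $[i,i']$. Since $Z_0\lesssim1$, it remains to bound the integral of the number of steep intervals.

Fix $[i,i']$ and divide $\R^{2n}$ into cubes $T$ of side $2^{-i'}$. By \eqref{harnack}, the pairs with $\ell(x,y)\in T$ have mass $\lesssim\int_TZ_{i'}^2$. If $[i,i']$ is steep for one of them, then $Z_{i'}\ge2Z_i$ throughout $T$. So the pairs for which $[i,i']$ is steep have mass
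$$\lesssim\int_{|\theta|\lesssim1}\int|Z_{i'}-Z_i|^2\,dt\,d\theta=\int_{|\theta|\lesssim1}\int|\widehat{\pi_\theta\mu}|^2\big(\widehat{P_{i'}}-\widehat{P_i}\big)^2\,d\xi\,d\theta.$$
Within one round, the differences $\widehat{P_{i'}}-\widehat{P_i}$ are non-negative and their sum is at most $\widehat{P_L}$. By \eqref{energy}, each round contributes $\lesssim1+\sum_{j\ge1}j^{-a}\exp(-2^{j-L})\lesssim L^{1-a}$.
\end{proof}

\subsection{A gain from small additive energy}

Put $A=2d+10$ and
$$\mathcal E_j(g)=\sum_{Q\in\mathcal Q_j}(g*g)(Q)^2.$$
This quantity decreases when $g$ is replaced by a smaller measure. The side of a cube $B$ is denoted by $r_B$. The next lemma does not use \eqref{frost}.

\begin{lemma}\label{gain}
Let $h\ge1$, $1\le L\le j/3$ and $\delta=2^{-j}$. Let $0\le w\le w_{L,h}$ have Lipschitz constant $O(2^{j/3})$. For $i=1,2$, suppose that $g_i$ is carried by a family $\mathcal B_i$ of disjoint dyadic cubes with generations in $[j-L,j]$, and that no cube of $\mathcal B_2$ is larger than any cube of $\mathcal B_1$. Let $c_B\ge g_i(B)$, $B\in\mathcal B_i$, be numbers with $\sum c_B\lesssim1$, and assume that
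\begin{align*}
\sum_{Q\in\mathcal Q_j,\ Q\subset B}g_1(Q)^2&\le2^hc_B^2(\delta/r_B)^n,&&B\in\mathcal B_1,\\
\mathcal E_j(g_2|_B)&\le2^{-Ah}c_B^4(\delta/r_B)^n,&&B\in\mathcal B_2.
\end{align*}
Then $\|Y_j[w\cdot(g_1\times g_2)]\|\lesssim2^{-h}+2^{-j/3}$. The same holds with the indices $1$ and $2$ interchanged.
\end{lemma}

\begin{proof}
We first select exceptional slopes. Let $g=g_i|_B$ and $r=r_B$. For $p=2,4$ put
$$G_p=|\widehat g|^p*\big(r^d(1+r|\cdot|)^{-d-1}\big),\qquad a_{p,B}(\theta)=\int_{\mathbb A_j}G_p(\xi,-\theta\cdot\xi)\,d\xi.$$
Since $g$ is carried by $B$, we have $|\widehat g|^p\lesssim G_p$. Also $G_p$ varies by a bounded factor on balls of radius $O(1/r)$. It follows that $a_{p,B}$ varies by a bounded factor on balls of radius $O(2^{-L})$, and that for $|\theta|\le1$
\begin{equation}\label{sup}
e_j(g,\theta)\lesssim a_{2,B}(\theta),\qquad\sup_{\xi\in\supp\widehat{k_j}}|\widehat{\pi_\theta g}(\xi)|^4\lesssim r^na_{4,B}(\theta).
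\end{equation}
Apply \eqref{polar}, and apply \eqref{planch} to $g$ and to $g*g$. This gives $\int_{|\theta|\lesssim1}a_{2,B}\lesssim2^hc_B^2r^{-n}$ for $B\in\mathcal B_1$, and $\int_{|\theta|\lesssim1}a_{4,B}\lesssim2^{-Ah}c_B^4r^{-n}$ for $B\in\mathcal B_2$. Define
$$\Omega_B=\begin{cases}\{|\theta|\le1:a_{2,B}(\theta)>2^{3h}c_B^2r^{-n}\},&B\in\mathcal B_1,\\ \{|\theta|\le1:a_{4,B}(\theta)>2^{(2-A)h}c_B^4r^{-n}\},&B\in\mathcal B_2.\end{cases}$$
By Chebyshev's inequality, the $O(2^{-L})$-neighborhood of $\Omega_B$ has measure $O(2^{-2h})$.

Now let $B\in\mathcal B_1$ and $B'\in\mathcal B_2$, and put $g=g_1|_B$, $g'=g_2|_{B'}$ and $r=r_B\le2^{-2j/3}$. Fix $(x_0,y_0)$ in the support of $g\times g'$, and let $\theta_0$ be its slope. On this support $\ell(x,y)$ varies by $O(r)$. By \eqref{thin}, the pairs $(B,B')$ with $\theta_0\in\Omega_B\cup\Omega_{B'}$ have total $w\cdot\Gamma$-mass $O(2^{-h})$, and we estimate them by \eqref{trivial}.

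Suppose then that $\theta_0\notin\Omega_B\cup\Omega_{B'}$. Replacing $w$ by its value at $\ell(x_0,y_0)$ costs $O(2^{-j/3}c_Bc_{B'})$. Next,
$$\pi_\theta x-\pi_\theta y=z-u(\theta-\theta_0),\qquad z=\pi_{\theta_0}(x-y)=O(r),\quad u=x_d-y_d.$$
The number $u$ is within $O(r)$ of $u_0=(x_0-y_0)_d$, and $\int|\eta||\nabla k_j(z-u\eta)|\,d\eta\lesssim r/\delta$. So replacing $u$ by $u_0$ costs $O(r^2\delta^{-1}c_Bc_{B'})=O(2^{-j/3}c_Bc_{B'})$. We are left with $f(u_0(\theta-\theta_0))$, where
$$f(t)=\iint k_j\big(t-\pi_{\theta_0}(x-y)\big)\,dg(x)\,dg'(y).$$
Treat the region $|t|\lesssim2^hr$ by Cauchy--Schwarz and its complement by the decay of $k_j$. This gives $\|f\|_1\lesssim(2^hr)^{n/2}\|f\|_2+2^{-h}c_Bc_{B'}$. By Plancherel and \eqref{sup},
$$(2^hr)^n\|f\|_2^2\lesssim2^{hn}\cdot2^{3h}c_B^2\cdot2^{(1-A/2)h}c_{B'}^2=2^{-2h}c_B^2c_{B'}^2.$$
Summing over $B$ and $B'$ finishes the proof.
\end{proof}

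\subsection{Sets of large additive energy}

Multiplying $\mu$ by a constant, we may assume that $\mu(Q)\le2^{-in}$ for all $Q\in\mathcal Q_i$, $i\ge0$. Fix an integer $M>3/(a-\frac12)$. For a large integer $N$, and for $0\le m\le M$, put
$$R=\lfloor(N/3)^{1/M}\rfloor,\qquad L_m=R^m,\qquad h_m=R^{1/2}L_m^{1-a},\qquad H_m=h_m\log h_m.$$
Every fixed power of $\log N$ is $o(R^{1/2})$, and $H_m\le N$. Call $Q\in\mathcal Q_i$ \emph{heavy} if $\mu(Q)\ge N^{-3}2^{-in}$, and let $\HH_i$ be the union of the heavy cubes of generation $i$. Put $c=\lceil\log_24d\rceil$ and $C_*=2^c\sqrt d$.

We need two facts from additive combinatorics. The first is the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV06}. The second is \cite[Theorem 1.4]{Ra25}, stated for the group $\Z^d$.

\begin{theorem}\label{additive}
Let $S\subset\Z^d$ be finite and $K\ge3$.

{\rm(i)} If $q_1+q_2=q_3+q_4$ has at least $K^{-1}|S|^3$ solutions in $S$, then some $S_1\subset S$ satisfies $|S_1|\ge K^{-O(1)}|S|$ and $|S_1+S_1|\le K^{O(1)}|S_1|$.

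{\rm(ii)} If $|S+S|\le K|S|$, then $S$ is covered by $e^f$ translates of a set $P=\Lambda(\Z^k\cap\mathcal K)$, where $f=O(\log K\log\log(3K))$. Here $\mathcal K\subset\R^k$ is a symmetric convex body, $\Lambda:\Z^k\to\Z^d$ is a homomorphism, $k\le f$ and $|P|\le e^f|S|$.
\end{theorem}

\begin{lemma}\label{structure}
Let $h=h_m$, $H=H_m$ and $\delta=2^{-j}$, where $N\le j\le2N$. Let $B$ be a heavy cube of side $r$ and generation in $[N,j]$. Suppose that a Borel set $F\subset B$ satisfies
\begin{equation}\label{large}
\mathcal E_j(\mu|_F)>2^{-Ah}\mu(B)^4(\delta/r)^n.
\end{equation}
Then there are a Borel set $V\subset F$ with $\mu(V)\ge2^{-O(H)}r^n$, and a set $\mathcal N(V)$ of $O(H)$ unit vectors, with the following property. Call an integer $i\in[0,j]$ \emph{flat} for $V$ if there is $v\in\mathcal N(V)$ such that
$$|(x-y)\cdot v|\le2^{-i-R}\quad\text{whenever }x,y\in V\text{ and }|x-y|\le C_*2^{-i}.$$
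Then
\begin{equation}\label{nonflat}
\sum_{i\le j,\ i\text{ not flat}}\mu(V\cap\HH_i)\lesssim HR\,\mu(V).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a progression.} Identify each $q\in\mathcal Q_j$ with its lower corner in $\delta\Z^d$, and put $\gamma(q)=\mu(F\cap q)$. Then $\gamma\le\delta^n$ and $\sum\gamma\le r^n$. Since $B$ is heavy and $N^{12}\le2^h$,
$$\sum_{q_1+q_2=q_3+q_4}\gamma(q_1)\gamma(q_2)\gamma(q_3)\gamma(q_4)\gtrsim\mathcal E_j(\mu|_F)\ge2^{-(A+1)h}r^{3n}\delta^n.$$
Let $S=\{q:\gamma(q)\ge2^{-(A+2)h}\delta^n\}$. Quadruples with an entry outside $S$ contribute at most $4\cdot2^{-(A+2)h}r^{3n}\delta^n$. So $S$ has at least $2^{-O(h)}(r/\delta)^{3n}$ additive quadruples, while $|S|\le2^{O(h)}(r/\delta)^n$. In particular $|S|\ge2^{-O(h)}(r/\delta)^n$.

Theorem \ref{additive} now gives $P=\Lambda(\Z^k\cap\mathcal K)\subset\delta\Z^d$ with $k\lesssim H$, and a set $S'\subset S\cap(p+P)$, such that
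$$|S'|\ge2^{-O(H)}\max\big(|P|,(r/\delta)^n\big).$$
Let $V$ be the part of $F$ lying in the cubes of $S'$. It has the required mass.

Extend $\Lambda$ linearly to $\R^k$ and put $P_t=\Lambda(\Z^k\cap t\mathcal K)$. The body $t\mathcal K$ is covered by $(4t+1)^k$ translates of $\frac12\mathcal K$, so
\begin{equation}\label{growth}
|P_t|\le(4t+1)^k|P|.
\end{equation}

\emph{Step 2: flat and full scales.} Let $C_2=C_*+\sqrt d$. For $0\le i\le j$, let $W_i\subset\R^k$ be the span of the vectors $z\in\Z^k\cap2\mathcal K$ with $|\Lambda z|\le C_22^{-i}$. These subspaces decrease with $i$, so the range of $i$ splits into at most $k+1$ intervals on which $W_i$ is constant.

Fix such an interval $[i_0,i_1]$, with $W_i=W$. Let $\varrho\ge0$ be the radius of the largest ball about $0$ contained in the symmetric convex set $\Lambda(2\mathcal K\cap W)\subset\R^d$. There is a unit vector $v$ with $|\zeta\cdot v|\le\varrho$ for all $\zeta$ in this set, and we place $v$ in $\mathcal N(V)$.

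Let $i\in[i_0,i_1]$, and let $x,y\in V$ with $|x-y|\le C_*2^{-i}$. Then $x-y$ is within $\sqrt d\,\delta$ of $\Lambda z$ for some $z\in\Z^k\cap2\mathcal K$, and this $z$ lies in $W$. Thus $i$ is flat as soon as $\varrho+\sqrt d\,\delta\le2^{-i-R}$.

On the other hand, $W$ has a basis of vectors $z\in\Z^k\cap2\mathcal K$ with $|\Lambda z|\le C_22^{-i_1}$. Rounding coordinates in this basis, we see that every point of $B(0,\varrho)$ is within $\frac12kC_22^{-i_1}$ of $P_{k+2}$. Let $\beta$ be the largest integer with $2^{-\beta}\ge2(k+1)C_22^{-i_1}$. Let $\alpha$ be the least integer $\ge i_0$ with $\sqrt d\,2^{-\alpha}\le\varrho$, taking $\alpha=\infty$ if $\varrho=0$. If $\alpha<\beta$, we call $(\alpha,\beta]$ a \emph{full} interval. In that case every cube of generation $\beta$ in $[0,2^{-\alpha})^d$ contains a point of $P_{k+2}$. Choose one such point in each cube, and let $U$ be uniformly distributed on the chosen points.

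Since $i_1-\beta\lesssim\log N$, all but $O(R)$ of the integers in $[i_0,i_1]$ are flat or lie in a full interval. The exceptions contribute $O(HR\mu(V))$ to \eqref{nonflat} in total.

\emph{Step 3: entropy.} For a random vector $Y$, let $\Ent(Y;\alpha,\beta)$ be the conditional entropy, in bits, of its cube of generation $\beta$ given its cube of generation $\alpha$. This is a concave function of the law of $Y$, and a translation changes it by $O(1)$. Hence, for independent $Y$ and $Y'$,
\begin{equation}\label{conv}
\Ent(Y+Y';\alpha,\beta)\ge\Ent(Y;\alpha,\beta)-O(1).
\end{equation}
Let $X\in S'$ take the value $q$ with probability $\gamma(q)/\mu(V)$. Then $\Ent(X;0,j)\ge\log_2|P|-O(H)$. Let $X^+$ be the sum of $X$ and the vectors $U$ of all the full intervals, taken independent. It lies in $p+P_{(k+2)^2}$, so \eqref{growth} gives
$$\Ent(X^+;0,j)\le\Ent(X;0,j)+O(H\log H).$$
Cut $[0,j]$ at the endpoints of the full intervals and apply the chain rule to both sides. On each full interval use \eqref{conv} with $Y=U$, and on the remaining intervals use it with $Y=X$. We obtain
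\begin{equation}\label{deficit}
\sum_{(\alpha,\beta]\text{ full}}\big(d(\beta-\alpha)-\Ent(X;\alpha,\beta)\big)\lesssim H\log H.
\end{equation}

Let $t=\lceil5\log_2N\rceil$, and suppose that $\alpha+t\le i\le\beta$ for a full interval. A cube of generation $i-t$ contains at most $N^32^{tn}$ heavy cubes of generation $i$, which is a proportion at most $N^{-2}$ of its subcubes. For probability vectors $\mathbf p,\mathbf u$ and any set $T$ of indices,
$$\mathbf p(T)\le2\mathbf u(T)+2\sum(\sqrt{\mathbf p}-\sqrt{\mathbf u})^2\le2\mathbf u(T)+2\sum\mathbf p\log_2(\mathbf p/\mathbf u).$$
Apply this in each cube of generation $i-t$, with $\mathbf p$ the conditional law of $X$ and $\mathbf u$ uniform. Averaging gives
$$\mu(V\cap\HH_i)/\mu(V)\le2N^{-2}+2\big(dt-\Ent(X;i-t,i)\big).$$
By the chain rule and \eqref{deficit}, the sum over these $i$ is $O(tH\log H)=O(HR)$. The first $t$ integers of each full interval contribute $O(tH)$ more. This proves \eqref{nonflat}.
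\end{proof}

\subsection{The energy of the structured part}

Divide the integers of $[N,N+L_M)$ into consecutive intervals of length $L_m$, called \emph{$m$-blocks}. Each $m$-block consists of $R$ blocks of level $m-1$.

Fix $1\le m\le M$ and an $(m-1)$-block $J$ with first element $b$. The \emph{stopping cubes} of $J$ are the maximal cubes among the heavy cubes with generation in $J$. In each stopping cube $B$ we carry out the following procedure. Start with $F=B$, and let $j$ run from the last element of $J$ down to the generation of $B$. At stage $j$, as long as \eqref{large} holds with $h=h_m$, remove from $F$ the set $V$ given by Lemma \ref{structure}. We call $V$ a \emph{piece} of stage $j$. Each stopping cube yields at most $2^{O(H_m)}$ pieces.

For $j\in J$, let $\mathbb V_j^m$ be the union of all the pieces of $J$ of stage at least $j$. Let $\mathbb G_j^m$ be the union of the sets $F$ left after stage $j$, over the stopping cubes of generation at most $j$. These two sets are disjoint, and
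\begin{equation}\label{cover}
\HH_j\subset\mathbb G_j^m\cup\mathbb V_j^m.
\end{equation}

Choose smooth functions $\chi_I\ge0$, indexed by $O(2^{Rn})$ cubes $I\subset\R^n$ of side $2^{-R}$, with the following properties. Each $\chi_I$ is supported in $3I\cap\{|\theta|\le2\}$, and its derivatives of order $p$ are $O_p(2^{Rp})$. The sum $\sum_I\chi_I$ is at most $1$, and equals $1$ for $|\theta|\le1$. A piece $V$ is \emph{aligned} with $I$ if $|(\theta,1)\cdot v|\le C_32^{-R}$ for some $v\in\mathcal N(V)$ and some $\theta\in\supp\chi_I$. Here $C_3$ is a large constant.

\begin{lemma}\label{pieces}
Let $\mathcal V$ be any collection of pieces of $J$. Let $\lambda_j^I$ be the restriction of $\mu$ to the union of those pieces of $\mathcal V$ which have stage at least $j$ and are not aligned with $I$. Then
$$\sum_{j\in J}\sum_I\int\chi_I(\theta)\,e_j(\lambda_j^I,\theta)\,d\theta\lesssim N^{-a}H_mR(\log N)^2\,\mu\Big(\bigcup\mathcal V\Big).$$
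\end{lemma}

\begin{proof}
Write $H=H_m$. Let $j_1\in J$, let $\lambda$ be the restriction of $\mu$ to a union of pieces of stages at least $j_1$, and let $\lambda^I$ be obtained from $\lambda$ by omitting the pieces aligned with $I$. We claim that
\begin{equation}\label{fixed}
\sum_{j=b}^{j_1}\sum_I\int\chi_I(\theta)\,e_j(\lambda^I,\theta)\,d\theta\lesssim N^{-a}HR|\lambda|.
\end{equation}
The lemma follows from this by the Rademacher--Menshov device. Write $J\cap[j,\infty)$ as a disjoint union of $O(\log N)$ dyadic intervals of integers, group the pieces according to the interval containing their stage, and use Cauchy--Schwarz. Then apply \eqref{fixed} to each dyadic interval, with $j_1$ its first element. Every stage lies in $O(\log N)$ of these intervals.

Since $\sum_{j=b}^{j_1}1_{\mathbb A_j}\lesssim\widehat{\psi_{j_1+2}}-\widehat{\psi_{b-3}}$, the left side of \eqref{fixed} is at most a constant times
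$$\sum_I\iint\left|\int\chi_I(\theta)\,(\psi_{j_1+2}-\psi_{b-3})(\pi_\theta z)\,d\theta\right|d\lambda^I(x)\,d\lambda^I(y),\qquad z=x-y.$$
Say that $(x,y)$ has scale $i$ if $2^{-i-1}<|z|\le2^{-i}$. The pairs of scale at least $i$ have $\lambda\times\lambda$-mass $O(2^{-in}|\lambda|)$, and this improves to $O(N^{-a}2^{-in}|\lambda|)$ for $i\ge N/2$.

All the $\theta$-integrals below are estimated in the same way. If $|z_d|\ge|z|/10$, we substitute $t=\pi_\theta z$, with Jacobian $|z_d|^{-n}$. Otherwise $|\pi_\theta z|\ge|z|/2$ for $|\theta|\le2$, and we use the rapid decay of $\psi$.

\emph{Distant pairs.} All the moments of $k_j$ vanish. Taylor expansion of $\chi_I$ therefore gives, at scale $i\le b-2R$ and for $j\ge b-2$,
$$\left|\int\chi_I(\theta)k_j(\pi_\theta z)\,d\theta\right|\lesssim2^{in}2^{(n+2)(R+i-j)}.$$
Summing over $j$, $i$ and $I$, we find that these pairs contribute $O(2^{-2R}|\lambda|)$.

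\emph{Boundary scales.} For the other pairs we estimate $\psi_{b-3}$ and $\psi_{j_1+2}$ separately, starting from
\begin{equation}\label{kernel}
\int_{|\theta|\le2}|\psi_l(\pi_\theta z)|\,d\theta\lesssim\min(|z|^{-n},2^{ln}).
\end{equation}
By this bound, the whole contribution of $\psi_{b-3}$ is $O(RN^{-a}|\lambda|)$. So is the contribution of $\psi_{j_1+2}$ from the scales $b-2R<i<b$ and $i\ge j_1-R$. It remains to treat $\psi_{j_1+2}$ at the scales $b\le i<j_1-R$. Let $V$ be the piece containing $y$. There are four cases.

\emph{Case 1: $y\notin\HH_i$.} Every ball of radius $2^{-i}$ meets the complement of $\HH_i$ in mass $O(N^{-3}2^{-in})$. Integrating first in $y$ and using \eqref{kernel}, we get a total of $O(N^{-2}|\lambda|)$.

\emph{Case 2: $y\in\HH_i$, and $i$ is not flat for $V$.} Integrating first in $x$ and using \eqref{kernel} and \eqref{nonflat}, we get a total of $O(N^{-a}HR|\lambda|)$.

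\emph{Case 3: $y\in\HH_i$, $i$ is flat for $V$, and $x$ is within $C_*2^{-i-R}$ of some $y_1\in V$ with $|y_1-y|\le C_*2^{-i}$.} Then $|z\cdot v|\le(C_*+1)2^{-i-R}$ for some $v\in\mathcal N(V)$. Only cubes $I$ with which $V$ is not aligned occur, so $|(\theta,1)\cdot v|>C_32^{-R}$. Since $z=(\pi_\theta z,0)+z_d(\theta,1)$ and $C_3$ is large, this forces $|\pi_\theta z|\ge2^{-i-R}$. The bound \eqref{kernel} then improves to $O(2^{in}2^{i+R-j_1})$, and the total is $O(N^{-a}|\lambda|)$.

\emph{Case 4: $y\in\HH_i$, and there is no such $y_1$.} Give each piece a label consisting of three items: the generation of its stopping cube, the position of that cube in its dyadic grid modulo a large constant, and the index of the piece within the cube. There are $2^{O(H)}$ labels. Since $y\in\HH_i$, the stopping cube of $y$ has side at least $2^{-i}$. So every point within $C_*2^{-i}$ of $y$ which has the same label as $y$ lies in $V$.

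Translate the dyadic grids by a uniformly random vector in $[0,1)^d$. Let $Q_i(y)$ be the translated cube of generation $i-c$ containing $y$; its diameter is $C_*2^{-i}$. Let $\lambda_y$ be the restriction of $\lambda$ to the points with the same label as $y$. Let $S_i(y)$ be the union of the translated cubes of generation $i+R-c$ in $Q_i(y)$ which have positive $\lambda_y$-measure. A pair in Case 4 has $x\notin S_i(y)$, and has $x\in Q_i(y)$ with probability at least $\frac34$. Since $\lambda(Q_i(y))\lesssim N^{-a}2^{-in}$, the contribution of Case 4 is at most a constant times the expectation of
\begin{equation}\label{labels}
N^{-a}\sum_i\int\frac{\lambda(Q_i(y)\setminus S_i(y))}{\lambda(Q_i(y))}\,d\lambda(y).
\end{equation}
Put
$$\Phi_i=\int\log\frac{\lambda_y(Q_i(y))}{\lambda(Q_i(y))}\,d\lambda(y).$$
This is $-|\lambda|$ times the conditional entropy of the label given $Q_i$, so $-O(H)|\lambda|\le\Phi_i\le0$. The log-sum inequality, applied for each cube and each label, gives
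$$\Phi_{i+R}-\Phi_i\ge\int\log\frac{\lambda(Q_i(y))}{\lambda(S_i(y))}\,d\lambda(y)\ge\int\frac{\lambda(Q_i(y)\setminus S_i(y))}{\lambda(Q_i(y))}\,d\lambda(y).$$
The sum over $i$ telescopes along each residue class modulo $R$. Hence \eqref{labels} is $O(N^{-a}HR|\lambda|)$, and \eqref{fixed} follows.
\end{proof}

\subsection{Conclusion of the proof}

We show that there is $\kappa=\kappa(a)>0$ such that, for all large $N$,
\begin{equation}\label{block}
\big\|X_{N+L_M-1}[\Gamma]-X_{N-1}[\Gamma]\big\|\lesssim N^{-\kappa}.
\end{equation}
Since $L_M\approx N$, iterating $N\mapsto N+L_M$ produces a geometrically growing sequence along which $X_{N-1}[\Gamma]$ converges. This will prove the theorem.

Let $w=\prod_{m=1}^Mw_{L_m,h_m}$. Its Lipschitz constant is $O(2^{N/3})$, and Lemma \ref{tubes} gives $|(1-w)\cdot\Gamma|\lesssim R^{-1/2}\log N$. By \eqref{trivial}, it suffices to bound $\sum_j\|Y_j[w\cdot\Gamma]\|$, where $j$ runs over $[N,N+L_M)$.

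Let $O_j(x)$ be the set of levels $m\in\{1,\dots,M\}$ such that $x\in\HH_i$ for some $i$ which lies in the $m$-block of $j$ and precedes the $(m-1)$-block of $j$. The set $O_j(x)\cap[m,M]$ depends on $j$ only through its $(m-1)$-block $J$. As a function of $x$, it is constant on each stopping cube of $J$. We use the following count.

\smallskip
\noindent$(*)$ \emph{Fix $x$, $m\ge1$ and $O\subset[m,M]$. There are at most $R^{|O|}$ blocks $J$ of level $m-1$ such that $x\in\bigcup_{i\in J}\HH_i$ and $O_j(x)\cap[m,M]=O$ for $j\in J$.}
\smallskip

\noindent To see this, locate $J$ by descending from level $M$. At a level in $O$ there are $R$ choices of sub-block. At a level outside $O$ we must choose the first sub-block containing an $i$ with $x\in\HH_i$.

For a pair $(x,y)$, let $m$ be the largest element of $O_j(x)\cap O_j(y)$, with $m=0$ if there is none. Sort the pairs according to $m$, $O=O_j(x)\cap[m,M]$ and $O'=O_j(y)\cap[m,M]$. This splits $\Gamma$ into $O(1)$ product measures $g_{1,j}\times g_{2,j}$. We fix $(m,O,O')$ and split each factor further.

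A product in which one factor is carried by the complement of $\HH_j$ has norm $O(N^{-3/2})$, by Lemma \ref{cs} and the first inequality in \eqref{energy}. All such terms together contribute $O(N^{-1/2})$.

\emph{The case $m=0$.} Restrict both factors to $\HH_j$. By $(*)$ with level $1$, their masses sum over $j$ to $O(R^{|O|})$ and $O(R^{|O'|})$. Since $O$ and $O'$ are disjoint, Lemma \ref{cs}, \eqref{energy} and Cauchy--Schwarz bound the total by $O(N^{-a}R^{M/2})=O(N^{1/2-a})$.

\emph{The case $m\ge1$, with one factor on $\mathbb G_j^m$.} Suppose it is the second factor; the other case is symmetric. Let $\mathcal B_2$ consist of the stopping cubes of the $(m-1)$-block of $j$ which have generation at most $j$. Let $\mathcal B_1$ consist of the maximal cubes among the heavy cubes whose generation lies in the $m$-block of $j$ and precedes its $(m-1)$-block. Since $m\in O$, the first factor is carried by $\mathcal B_1$.

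Apply Lemma \ref{gain} with $L=L_m$, $h=h_m$ and $c_B=\mu(B)$. Its first hypothesis holds because the cubes are heavy and $N^3\le2^{h_m}$. Its second holds because \eqref{large} fails after stage $j$. The total over $j$ is $O(N2^{-h_m}+N2^{-N/3})$, which is negligible.

\emph{The case $m\ge1$, with both factors on $\mathbb V_j^m$.} By \eqref{cover}, this is the only case left. Each factor is now the restriction of $\mu$ to a union of pieces. Write $w=\sum_Iw\chi_I$, which is valid for $|\theta|\le1$. In the term indexed by $I$, remove from both factors the pieces aligned with $I$.

For a removed pair, one of the two points lies in a piece $V$ such that the slope of the pair belongs to
$$\{|\theta|\le1:|(\theta,1)\cdot v|\lesssim2^{-R}\text{ for some }v\in\mathcal N(V)\}.$$
The $2^{-R}$-neighborhood of this set has measure $O(N2^{-R})$. By \eqref{thin} with $L=L_1=R$, the mass removed for each $j$ is $O(2^{h_1}N2^{-R})$. This is negligible, because $h_1=R^{3/2-a}=o(R)$.

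To what remains we apply Lemma \ref{cs} with the weights $w\chi_I$. Its error terms sum to $O(N2^{Rn-N/3})$. For the main terms we use Cauchy--Schwarz in $(j,I,\theta)$, then Lemma \ref{pieces} in each $(m-1)$-block, and then $(*)$. Since $O\cap O'=\{m\}$, we have $|O|+|O'|\le M-m+2$. The total is therefore
$$\lesssim N^{-a}H_mR(\log N)^2R^{\frac{M-m+2}2}\lesssim N^{-a}R^{\frac M2+m(\frac12-a)+\frac52}(\log N)^3\lesssim N^{\frac12-a+\frac3M}.$$
The last exponent is negative by the choice of $M$. This proves \eqref{block}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{regular}}\label{regsection}

If $s>n$, then Theorem \ref{main} applies, so assume that $s\le n$. We use two known results.

The first is due to Khalil \cite[Corollary 1.8]{Kh23}. Let $g$ be a compactly supported probability measure such that $g(B(x,r)\cap W^{(\rho r)})\le C'\rho^\alpha g(B(x,r))$ for all $x\in\supp g$, $0<r\le1$, $\rho>0$ and all hyperplanes $W$. Then there is $\tau=\tau(d,C',\alpha)>0$ such that
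\begin{equation}\label{khalil}
\big|\{|\zeta|\le T:|\widehat g(\zeta)|>T^{-\tau}\}\big|\lesssim T^{1/2},\qquad T\ge1.
\end{equation}
The implicit constant depends only on $d$, $C'$, $\alpha$ and the diameter of the support.

The second is a special case of a theorem of Ren \cite[Theorem 1.13]{Re23}. Let $n-1<s'<s\le n$. Let $\mu_1,\mu_2$ have bounded, separated supports and satisfy $\mu_i(B(x,r))\lesssim r^s$. There is $N_0$ such that the following holds for all large $K$ and all $r_0\le1$. If $(\mu_1+\mu_2)(W^{(r_0)})<K^{-1}$ for every hyperplane $W$, then there is a set $\mathcal R$ of pairs with $(\mu_1\times\mu_2)(\mathcal R)\lesssim K^{-1}$ such that
\begin{equation}\label{ren}
\mu_2\{y\in T:(x,y)\notin\mathcal R\}\lesssim r^{s'}(K/r_0)^{N_0}
\end{equation}
for every $x\in\supp\mu_1$ and every $r$-tube $T$ through $x$.

Pass to $\mu_1$, $\mu_2$ and $\Gamma$ as in Subsection \ref{slopes}. We keep the notation $\mu$ for the whole rescaled measure, normalized so that \eqref{reg} still holds, and we form $Z_L$ from $\mu_1+\mu_2$. Let $N$ be large, $L=\lfloor N/3\rfloor$, $T=2^L$ and $N\le j<2N$. Let $\mathcal B_i$ consist of the cubes of generation $j-L$ which meet $\supp\mu_i$, and let $r=2^{L-j}$ be their side.

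\emph{Additive energy.} For $B\in\mathcal B_i$ put
$$F_0=E\cap B,\qquad F_{k+1}=E\cap F_k^{(2^{-k}r)},\qquad F=\bigcup_kF_k.$$
Then $F$ has diameter $O(r)$. For $x\in\overline F$ and $\rho\le r$, the set $F\cap B(x,\rho)$ contains the intersection of $E$ with a ball of radius $\approx\rho$ centered on $E$. Hence $\mu(F\cap B(x,\rho))\approx\rho^s$.

Put $c_B=\mu(F)\approx r^s$, so that $\sum c_B\lesssim1$. Let $g$ be the dilate of $c_B^{-1}\mu|_F$ by the factor $1/r$. It satisfies Khalil's hypothesis with $C'$ depending only on $d$ and $C_0$. Let $\tau$ be the resulting exponent, and set
$$\gamma=\min(\tau,\tfrac12),\qquad\epsilon=\frac\gamma{8A},\qquad h=4\epsilon L.$$
Suppose that $s>n-\epsilon$. Then $\sum_{Q\in\mathcal Q_j}\mu(F\cap Q)^2\lesssim c_B^2T^{-s}\le c_B^2T^{-n+\epsilon}$. Moreover, by Plancherel, \eqref{khalil} and \eqref{planch},
$$\mathcal E_j(\mu|_F)\lesssim c_B^4T^{-d}\int_{|\zeta|\le T}|\widehat g|^4\lesssim c_B^4T^{-d}\big(T^{1/2}+T^{-2\tau}T^{d-s}\big)\lesssim c_B^4T^{-n-\gamma}.$$
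Since $2^h=T^{4\epsilon}$ and $2^{-Ah}=T^{-\gamma/2}$, Lemma \ref{gain} applies for large $N$. It gives
\begin{equation}\label{reggain}
\|Y_j[w_{L,h}\cdot\Gamma]\|\lesssim2^{-h}+2^{-N/3}.
\end{equation}

\emph{Heavy tubes.} Apply Ren's theorem, in both orders, with $s'=n-2\epsilon$ and $K=2^{\kappa L}$. By \eqref{reg} we may take $r_0$ to be a small multiple of $K^{-1/\alpha}$.

Suppose that $Z_L(\ell(x,y))>2^h$. By the decay of the Poisson kernel, there is $0\le i\le L$ such that the $2^{-i}$-neighborhood of the line through $x$ and $y$ has $\mu_1$-mass or $\mu_2$-mass $\gtrsim2^{h-in}$. By symmetry, consider $\mu_2$. For fixed $x$, the tubes through $x$ with $2^{-i}$-separated slopes have bounded overlap on $\supp\mu_2$. So the points $y$ in question are covered by $O(2^{in-h})$ tubes of width $O(2^{-i})$ through $x$. By \eqref{ren},
$$|(1-w_{L,h})\cdot\Gamma|\lesssim L\big(K^{-1}+2^{-h}2^{2\epsilon L}(K/r_0)^{N_0}\big)\lesssim2^{-\kappa L/2},$$
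provided that $\kappa>0$ is small enough.

Together with \eqref{trivial} and \eqref{reggain}, this shows that $\|X_{2N-1}[\Gamma]-X_{N-1}[\Gamma]\|$ decays exponentially in $N$. Summing over dyadic $N$ completes the proof. \qed

\section{A consequence in the discrete setting}\label{discrete}

In \cite{IMS12}, a finite set $P$ obeying a discrete energy condition of order slightly above $d-1$ is thickened into a union of balls. This produces $(\#P)^{1-\epsilon}$ separated directions. Under a pointwise condition at the critical exponent, the same conversion now loses only a small power of the logarithm.

\begin{theorem}
Let $a>\frac12$ and $0<\delta<\frac12$. Let $P\subset[0,1]^d$ be a finite set with at least two points such that
$$\#(P\cap B(x,r))\le C\varphi_a(r)\,\#P,\qquad x\in\R^d,\quad\delta\le r\le\tfrac12.$$
Then $\mathcal D(P)$ contains $\gtrsim\delta^{-(d-1)}$ directions which are $\delta$-separated. The implicit constant depends only on $d$, $a$ and $C$. In particular, if $\varphi_a(\delta)=1/\#P$, there are $\gtrsim\#P/(\log\#P)^a$ such directions.
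\end{theorem}

\begin{proof}
We may assume that $\delta$ is small. Let $\mu$ be the average of the uniform probability measures on the balls $B(p,\delta)$, $p\in P$. It satisfies \eqref{frost} with a constant $O(C)$. In particular, every ball of some radius $r_0\approx1$ has mass at most $\frac12$. By pigeonholing, we can therefore choose the two balls of Subsection \ref{slopes} with distance $\gtrsim1$ and masses $\gtrsim1$.

Let $f$ be the limit of $X_j[\Gamma]$ along the subsequence found in Section \ref{mainsection}. Then $\int f\gtrsim1$. The constants in \eqref{block} are uniform, so there is $j=O(1)$ with $\|f-X_j[\Gamma]\|\le\frac12\int f$. Since $|X_j[\Gamma]|\lesssim2^{jn}$, the set $\{f>0\}$ has measure $\gtrsim1$. Up to a null set, it lies within $O(\delta)$ of the slopes determined by $P$, and the theorem follows.
\end{proof}

\end{document}
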